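\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{corol}[conj]{Corollary}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\para}{\refstepcounter{theo}\vspace{0.2cm}\noindent\textbf{\thetheo~}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Nodes of curves on $K3$ surfaces, rational maps,\\ and irreducibility of Severi varieties}
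\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\para \textbf{Notations.}
All varieties are complex, and all $K3$ surfaces are projective. A Severi variety of a $K3$ surface $S$ is the locus, in a complete linear system, of the integral curves having a given number $\delta$ of nodes and no other singularity. The \emph{nodal class} of such a curve is the class in $\CH_0(S)$ of the sum of its nodes.

When $\Pic(S)=\Z\cdot L$, with $L$ ample and $L^2=2g-2$, we write $V_{k,h}$ for the Severi variety of curves of geometric genus $h$ in $|kL|$. Thus
$$\delta=p_a(k)-h,\qquad\text{where}\quad p_a(k)=k^2(g-1)+1=\dim|kL|.$$
Letting $S$ vary in a sufficiently small dense open subset of the moduli stack of polarized $K3$ surfaces of genus $g$ gives the universal Severi variety $\V_{k,h}$.

\para \textbf{Rational maps.}
Elliptic $K3$ surfaces have self-rational maps of arbitrarily large degree. Dedieu \cite{ded} predicted that this does not happen in general.

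\begin{conj}\label{endom}
A very general $K3$ surface of genus $g$ has no dominant self-rational map of degree greater than $1$.
\end{conj}

Proofs have been proposed by Chen \cite{chen} and, for a stronger statement, by Karzhemanov and Konovalov \cite{kk}. The question is nevertheless listed among the open problems in the recent report \cite{report}. We use neither \cite{chen} nor \cite{kk}.

The main theorem of \cite{ded} says that if the general $K3$ surface of genus $g$ has a dominant self-rational map $\varphi$ with $\varphi^*L=lL$, $l\ge2$, then $\V_{kl,p_a(k)}$ is reducible for large $k$. The curves $\varphi(C)$, $C\in|kL|$, fill up one component, and this component is recognized by the fact that the nodal class is constant on it. This raises the converse question: does a component with constant nodal class have to come from a rational map?

\para \textbf{Severi varieties.}
It is conjectured in \cite{ded} that every $\V_{k,h}$ is irreducible. The following weaker statement is singled out there, since it already implies conjecture~\ref{endom}.

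\begin{conj}\label{severi}
For every $\epsilon>0$ and all sufficiently large $k$, the variety $\V_{k,h}$ is irreducible whenever $\epsilon\,p_a(k)\le h\le p_a(k)$.
\end{conj}

Most of the subsequent work concerns the primitive class $k=1$. Ciliberto and Dedieu treat the universal varieties in low genus \cite{cd12}, and prove that $V_{1,h}$ is irreducible if $\Pic(S)=\Z\cdot L$, $g\ge11$ and $4\delta-3\le g$ \cite{cd19}. For general $S$, Bruno and Lelli-Chiesa reach all $h\ge4$ \cite{bl}.

Much less is known for the multiples of $L$, which are the subject of conjecture~\ref{severi}. The criteria of Kemeny \cite{kem} and Ballico \cite{bal} allow a number of nodes which is linear in $k$. That of Keilen \cite{kei} is quadratic in $k$, and allows about $\frac{12}{121}\,p_a(k)$ nodes when $g$ is large (see the introduction of \cite{cd19}). It gives conjecture~\ref{severi} for $\epsilon$ down to about $0.9$.

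\para \textbf{Results.}
In section~\ref{converse} we determine all the components of genus at least $3$ with constant nodal class. No assumption is made on the $K3$ surface or on the linear system.

\begin{theorem}\label{A}
Let $S$ be a $K3$ surface, and $V$ an irreducible component of a Severi variety of $\delta$-nodal curves of geometric genus $h\ge3$ on $S$. The nodal class is constant on $V$ if and only if one of the following holds.\\
(i) There are a $K3$ surface $X$, a dominant rational map $\varphi:X\dashrightarrow S$, and a complete linear system $|A|$ on $X$, whose general member is smooth and is mapped birationally by $\varphi$ onto the general member of $V$.\\
(ii) The members of $V$ have hyperelliptic normalizations.\\
In case (i), the triple $(X,\varphi,A)$ is unique up to isomorphism, and $\delta\ge(\deg\varphi-1)(h-1)$.
\end{theorem}

The criterion behind the main theorem of \cite{ded} thus becomes an equivalence.

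\begin{corol}\label{equiv}
A $K3$ surface $S$ is the target of a dominant rational map of degree greater than $1$ from a $K3$ surface if and only if the nodal class is constant on some component of a Severi variety of $S$ with $\delta>0$ and $h\ge3$, whose general member has non-hyperelliptic normalization.
\end{corol}

In section~\ref{irred} we prove that the nodes are in general position, on every component, in the whole range in which the dimension allows it.

\begin{theorem}\label{B}
Let $S$ be any $K3$ surface with $\Pic(S)=\Z\cdot L$, and let $k\ge1$ satisfy $p_a(k)\ge22$. If $3\delta\le p_a(k)$, then the Severi variety of $\delta$-nodal curves in $|kL|$ is non-empty and irreducible, and the nodes of its general member are $\delta$ general points of $S$.
\end{theorem}

\begin{corol}\label{twothirds}
For all $g\ge2$, $k\ge5$ and $\frac23\,p_a(k)\le h\le p_a(k)$, the variety $\V_{k,h}$ is irreducible. In particular conjecture~\ref{severi} holds for $\epsilon\ge 2/3$.
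\end{corol}

Finally, section~\ref{double} shows that case (ii) of theorem~\ref{A} produces reducible universal Severi varieties without any rational map. The conjecture that all $\V_{k,h}$ are irreducible is therefore false.

\begin{theorem}\label{C}
For $g=2$, $k\ge3$ and $2k-1\le h\le 3k-1$, the variety $\V_{k,h}$ is reducible.
\end{theorem}

We do not settle conjecture~\ref{endom}, nor conjecture~\ref{severi} for $\epsilon<2/3$. For $3\delta>p_a(k)$ one has $h<2\delta$, so the nodes cannot be general and the method of section~\ref{irred} stops.

\section{Deformations of nodal curves}\label{families}

Let $S$ be a $K3$ surface, with symplectic form $\omega$. We use the following classical facts; see \cite[\S1]{ded} and \cite[\S3--4]{ds}.

\begin{prop}\label{classical}
(i) Let $C\subset S$ be an integral nodal curve, with normalization $\Ct$ of genus $h$. The normal bundle of the immersion $\Ct\to S$ is $K_{\Ct}$. The Severi variety is smooth of dimension $h$ at $C$, and its tangent space is the space $\H^0(K_{\Ct})$ of normal vector fields.\\
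(ii) A family of distinct integral curves of geometric genus $\gamma$ on $S$ has dimension at most $\gamma$.
\end{prop}

We shall also smooth reducible curves, by the usual argument.

\begin{lem}\label{smoothing}
Let $C_0\subset S$ be a nodal curve, and $Z\sqcup\Gamma$ a partition of its nodes. Consider the graph whose vertices are the components of $C_0$ and whose edges are the points of $\Gamma$. Assume that it is connected, and remains so when any one edge is removed. Then the members of $|C_0|$ near $C_0$ in which the nodes $Z$ persist form a smooth germ of dimension $p_a(C_0)-\#Z$. The general one is integral and has no other singularity.
\end{lem}

\pf The normalization $\mu:C'\to C_0$ at $Z$ is connected. The sequence
$$0\to\O_S\to I_Z(C_0)\to\mu_*\omega_{C'}\to0$$
gives $h^0(I_Z(C_0))=p_a(C_0)+1-\#Z$, so $Z$ imposes independent conditions on $|C_0|$. The same holds for $Z\cup\{q\}$, for every $q\in\Gamma$. Now the persistence of a node is expressed by one equation, whose differential is the evaluation at this node. So the germ is smooth of the stated dimension, and no node of $\Gamma$ persists in its general member. The normalization of this member is a deformation of $C'$, hence is connected.
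\fin

\begin{exem}\label{unions}
Let $\Pic(S)=\Z\cdot L$ and $k\ge2$. Apply the lemma to a union of $k$ general members of $|L|$, with $\Gamma$ containing a cycle through all the vertices. For every $h$ with $kg+1\le h\le p_a(k)$, one obtains a component of $V_{k,h}$ whose closure contains all such unions.
\end{exem}

\section{From Severi varieties back to rational maps}\label{converse}

Let $V$ be as in theorem~\ref{A}. We write $\cC\to V$ for the smooth family of normalizations $\Ct_t$, $\nu:\cC\to S$ for the natural map, and $\cC^n$ for the $n$-th fibre power of $\cC$ over $V$. Proposition~\ref{classical} has the following consequence.

\medskip\noindent
$(*)$ \emph{The map $\cC^n\to S^n$ is a submersion at $(t,q_1,\dots,q_n)$ whenever the $q_i$ are distinct and impose independent conditions on $|K_{\Ct_t}|$. In particular $\nu$ is a submersion.}
\medskip

We first lift the curves to a cover of $S$ of the largest possible degree. We then show that, if the nodal class is constant, no node is left on this cover.

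\subsection{The maximal lift}

Call a finite extension $F$ of $\C(S)$ \emph{admissible} if it embeds over $\C(S)$ into the function field of $\cC'=\cC\times_VV'$, for some irreducible variety $V'$ \'etale over $V$. Let $\pi:Y\to S$ be the normalization of $S$ in $F$. Since $\cC'$ is normal, the map $\cC'\to S$ then factors through $Y$. The degree bound in the next lemma follows an idea of Nori \cite{nori}.

\begin{lem}\label{lift}
Let $F$ be admissible. The image of $\cC'$ lies in the \'etale locus $Y^\circ$ of $\pi$, and $Y^\circ$ is an open subset of a smooth projective surface $X$ with trivial canonical bundle. Moreover $(\deg\pi-1)(h-1)\le\delta$.
\end{lem}

\pf Since $\cC'\to S$ is a submersion, $\pi$ has a local analytic section through every point of the image of $\cC'$. The normal surface $Y$ is locally irreducible, so $\pi$ is a local isomorphism at these points.

Let $\widetilde Y$ be the minimal resolution of $Y$, and $K\ge0$ the divisor of the pull-back of $\omega$. It does not meet $Y^\circ$. The lift $C'\subset Y^\circ$ of a curve $C\in V$ has geometric genus $h$ and satisfies $K\cdot C'=0$, so $C'^2\ge2h-2>0$.

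Let $X$ be the minimal model of $\widetilde Y$. The exceptional locus of $\widetilde Y\to X$ is contained in $K$, so $Y^\circ$ embeds in $X$. The divisor $K_X$ is effective, nef, and orthogonal to $C'$. By the Hodge index theorem it is zero. The same theorem on $\widetilde Y$ gives
$$(C^2)^2=(C'\cdot\pi^*C)^2\ge C'^2\,(\pi^*C)^2\ge(2h-2)(\deg\pi)\,C^2 .$$
As $C^2=2h-2+2\delta$, this is the stated inequality.
\fin

The degrees of the admissible fields are thus bounded. We fix one of maximal degree, $F=\C(X)$, and write $\varphi:X\dashrightarrow S$ for the corresponding map. We replace $V$ by $V'$, and write $\nu_X:\cC\to X$ for the lift of $\nu$, and $C_t\subset X$ for the image of $\Ct_t$. Since $\varphi$ is \'etale along these curves, they are nodal, and $(*)$ holds with $X$ in place of $S$.

\emph{In lemmas \ref{fibres} and \ref{monodromy} we assume that no $\Ct_t$ is hyperelliptic.}

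\begin{lem}\label{fibres}
The maps $\cC\to X$ and $\cC^2\to X^2$ have irreducible general fibres.
\end{lem}

\pf The algebraic closure of $\C(S)$ in $\C(\cC)$ is admissible and contains $F$, so it equals $F$. This proves the first assertion.

Let $x\in X$ be very general, and $s=\varphi(x)$. Since $S$ is not uniruled, $s$ lies on no rational curve. The fibre $V_x=\nu_X^{-1}(x)$ is smooth and irreducible, and the family $\cC_x=\cC\times_VV_x\to V_x$ has a tautological section $\sigma$. Let $F_1\supset F$ be the algebraic closure of $\C(S)$ in $\C(\cC_x)$. It suffices to show that $F_1$ is admissible. Indeed, $F_1=F$ then holds by maximality, so the general fibre of $\cC_x\to X$ is irreducible. The constructible set of points of $X^2$ with irreducible fibre is therefore dense.

Shrink $V_x$ so that the curves pass through $s$ only at $\sigma$. Then $\cC_x$ maps to the blow-up $\widehat S$ of $S$ at $s$. The normal bundle of $\Ct_t\to\widehat S$ is $K_{\Ct_t}(-\sigma)$, and its space of sections is the tangent space of $V_x$. This bundle has no base point, as $\Ct_t$ is not hyperelliptic. So $\cC_x\to\widehat S$ is a submersion. As in lemma~\ref{lift}, the curves lift to the \'etale locus of $\widehat Y\to\widehat S$, where $\widehat Y$ is the normalization of $\widehat S$ in $F_1$.

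Let $\widetilde Y$ be the minimal resolution of $\widehat Y$, and $K$ the divisor of the pull-back of $\omega$. On $\widehat S$ this form vanishes simply along the exceptional curve. A lifted curve $C'$ therefore satisfies
$$K\cdot C'=1,\qquad C'^2\ge2h-3\ge3 .$$

We claim that every ramification curve $R$ of $\widehat Y\to\widehat S$ is rational. Seen on $\widetilde Y$, it is a component of $K$ disjoint from $C'$. Let $\tau:\widetilde Y\to Y_0$ be the minimal model. The claim is clear if $\tau$ contracts $R$. Otherwise $R_0=\tau(R)$ is a component of the effective nef divisor $K_0=\tau_*K$, which is then non-zero.

Write $K=\tau^*K_0+E$, where $E\ge0$ has the whole exceptional locus of $\tau$ as its support. The Hodge index theorem gives $\tau^*K_0\cdot C'>0$. Since $C'$ is nef, it follows that $\tau^*K_0\cdot C'=1$ and $E\cdot C'=0$. Then $K_0^2\,C'^2\le1$, so $K_0^2=0$, and hence $K_0\cdot R_0=0$. Moreover $R_0$ is disjoint from $\tau(C')$, so $R_0^2<0$. By adjunction $R_0$ is rational, as claimed.

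Let now $Y_1$ be the normalization of $S$ in $F_1$. By the claim and purity of the branch locus, $Y_1\to S$ is branched only along rational curves, so it is \'etale over $s$. Hence some $\Ct_t\to S$ lifts to the \'etale locus of $Y_1\to S$. The scheme parametrizing such lifts is \'etale over $V$, and any of its components shows that $F_1$ is admissible.
\fin

Set $n=C_t^2$, computed on $X$.

\begin{lem}\label{monodromy}
For general $(t,t')\in V\times V$, the curves $C_t$ and $C_{t'}$ meet in $n$ distinct points. The monodromy group of these points is the symmetric group $\mathfrak S_n$.
\end{lem}

\pf Fix $t$, and let $\Delta\subset\Ct_t$ be the preimage of the nodes of $C_t$. Identify a neighbourhood of $t$ in $V$ with a neighbourhood of $0$ in its tangent space $\H^0(K_{\Ct_t})$. As $\lambda\to0$, the divisor cut out on $\Ct_t$ by $C_{\lambda\eta}$ tends to $\mathrm{div}(\eta)+\Delta$, locally uniformly in $\eta\ne0$. This limit is reduced for general $\eta$. So, for a general pair, each curve cuts out a reduced divisor on the normalization of the other, which is the first assertion.

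The monodromy group of the hyperplane sections of the canonical curve is the full symmetric group \cite[III.1]{acgh}. Choose a loop of forms $\eta$, with $\mathrm{div}(\eta)+\Delta$ reduced, which transposes two zeros and fixes the others. For small $\lambda$, the loop $(t,\lambda\eta)$ induces a transposition of the $n$ points.

It remains to see that the group is doubly transitive. Let $\mathcal D$ be the complement of the diagonal in $\cC^2$. The map $\mathcal D\to X^2$ is smooth by $(*)$, and has irreducible general fibre by lemma~\ref{fibres}. The same is then true of $\mathcal D\times_{X^2}\mathcal D\to X^2$, so this fibre product is irreducible. It contains as an open subset the covering of a dense open subset of $V\times V$ whose fibres are the ordered pairs of distinct points of $C_t\cap C_{t'}$.
\fin

\subsection{Components with constant nodal class}

If $C\subset S$ has set of nodes $Z$, adjunction gives
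$$2Z=c_1(\O_S(C))^2-\nu_*K_{\Ct}\qquad\text{in }\CH_0(S).$$
This group has no torsion \cite{roit}. So the nodal class is constant on $V$ if and only if $\nu_*K_{\Ct_t}$ is.

\medskip\noindent\textbf{Proof of theorem~\ref{A}.}
\emph{Necessity.} Assume that the nodal class is constant and that (ii) fails. Shrink $V$ so that no $\Ct_t$ is hyperelliptic, and pass to the maximal lift.

Let $P$ be the variety of tuples $(t,q_1,\dots,q_{2h-2})$, where $\sum q_i$ is a reduced canonical divisor on $\Ct_t$, any $h-1$ points of which impose independent conditions on $|K_{\Ct_t}|$. It is non-empty by the general position theorem \cite[III.1]{acgh}. Keeping either the first or the last $h-1$ points defines an \'etale map $P\to\cC^{h-1}$. So $P$ is smooth of dimension $2h-1$, and by $(*)$ we get two submersions
$$a,b:P\longrightarrow X^{h-1}.$$

The class of $\sum\nu(q_i)$ in $\CH_0(S)$ is constant on $P$. By Mumford's theorem \cite{mum}, the form $\sum(\nu\circ q_i)^*\omega$ vanishes on $P$. In other words
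$$a^*\Omega=-b^*\Omega,$$
where $\Omega$ is the symplectic form on $X^{h-1}$ induced by $\varphi^*\omega$. Taking kernels gives $\ker da=\ker db$. Hence $b$ is locally constant on the fibres of $a$, which are curves.

Let $Q$ be a component of $P\times_{a,X^{h-1},a}P$ meeting the diagonal. It is smooth of dimension $2h$. By the above, $b\circ\mathrm{pr}_1=b\circ\mathrm{pr}_2$ near the diagonal, and therefore on all of $Q$. The fibres of $a$ are quasi-finite over $V$, so the two curves $C_t$, $C_{t'}$ attached to a general point of $Q$ are distinct. Distinct curves have finitely many common points. Thus $Q\to V\times V$ is generically finite, and so it is dominant.

We conclude that, for general $(t,t')$, some $2h-2$ of the $n$ points of $C_t\cap C_{t'}$ form a canonical divisor on $\Ct_t$. By lemma~\ref{monodromy}, \emph{any} $2h-2$ of them do. If $n>2h-2$, two distinct points of $\Ct_t$ are then linearly equivalent, which is absurd. So $n=2h-2$. This means that $C_t$ is smooth, and that
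$$\O_X(C_{t'})|_{C_t}\cong K_{C_t}\cong\O_X(C_t)|_{C_t}.$$

Suppose that $X$ is abelian. Then $C_t$ is ample, and $\Pic^0(X)\to\Pic^0(C_t)$ has finite kernel. So all the curves $C_{t'}$ belong to $|C_t|$. This is impossible, since they depend on $h$ parameters while $\dim|C_t|=h-2$. Hence $X$ is a $K3$ surface, and the curves fill a dense subset of the $h$-dimensional system $|A|=|C_t|$. This is (i).

\medskip
\emph{Sufficiency.} In case (i), $\nu_*K_{\Ct_t}=\varphi_*(c_1(A)^2)$ is constant; this is the argument of \cite{ded}.

In case (ii) we use rational curves in the symmetric square $S^{(2)}$, as in \cite{fkp}. Let $\iota$ be the hyperelliptic involution of $\cC$. The $\P^1$-bundle $\cC/\iota\to V$ maps to $S^{(2)}$. Let $\Sigma$ be the closure of its image, which is not contained in the diagonal. It is covered by an $h$-dimensional family of distinct rational curves.

The form $\nu^*\omega+\iota^*\nu^*\omega$ descends to a holomorphic form on $\cC/\iota$, which necessarily comes from $V$. So the rational curves are tangent to the kernel of the restriction to $\Sigma$ of the symplectic form of $S^{(2)}$. This excludes $\dim\Sigma=4$. It also excludes $\dim\Sigma=3$, for the curves would then be the leaves of a foliation and depend on only $2<h$ parameters. So $\Sigma$ is a surface, two general points of which lie on a curve of the family. All points of $\Sigma$ thus have the same class $c\in\CH_0(S)$, and $\nu_*K_{\Ct_t}=(h-1)c$.

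\medskip
\emph{The last assertions.} In case (i) the field $\C(X)$ is admissible, and lemma~\ref{lift} gives the inequality. Let $(X',\varphi',A')$ be a second triple. After an \'etale base change, both $\C(X)$ and $\C(X')$ embed in $\C(\cC)$. Their compositum is admissible for the family of smooth members of $|A|$ on $X$, for which $\delta=0$. By lemma~\ref{lift} it equals $\C(X)$, and likewise it equals $\C(X')$. This gives a birational map $X\dashrightarrow X'$ over $S$ which matches the curves. It is an isomorphism, as both surfaces are minimal.
\fin

\noindent\textbf{Proof of corollary~\ref{equiv}.}
Given such a component, theorem~\ref{A} provides a map $\varphi$. It is not an isomorphism because $\delta>0$, so $\deg\varphi>1$.

Conversely, let $\varphi:X\dashrightarrow S$ have degree greater than $1$. It is \'etale outside a finite set. Choose a very ample $A$ such that every subscheme of length $4$ imposes independent conditions on $|A|$, and count as in \cite[Prop.~2.1]{ded}. Pairs of points with the same image depend on $2$ parameters and impose $2$ conditions. Such triples depend on at most $2$ parameters and impose $3$ conditions. Pairs of tangent directions at distinct points with the same image depend on $3$ parameters and impose $4$ conditions.

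So the general member of $|A|$, which is smooth and non-hyperelliptic, is mapped birationally onto a nodal curve. Since $\dim|A|$ is the genus of this curve, the images are dense in a component of a Severi variety. By theorem~\ref{A}, its nodal class is constant and $\delta>0$.
\fin

\begin{rem}
{\upshape This gives back the main theorem of \cite{ded}, for maps from an arbitrary $K3$ surface $X$. Let $\Pic(S)=\Z\cdot L$ and $\deg\varphi>1$. Taking for $A$ the large multiples of an ample class, we get components of type (i) of varieties $V_{k,h}$ with $k\to\infty$, $\delta>0$, and $h/p_a(k)$ bounded away from $0$. The component of example~\ref{unions} is not of type (i). Indeed, under a map of degree $d>1$ the general member of $|L|$ has irreducible preimage by Bertini's theorem, so it appears in every push-forward with multiplicity divisible by $d$. Hence $V_{k,h}$ is reducible. Being of type (i) is preserved by automorphisms of $\C$, so $\V_{k,h}$ is reducible too if $S$ is very general.}
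\end{rem}

\section{Position of the nodes and irreducibility}\label{irred}

In this section $\Pic(S)=\Z\cdot L$, $p=p_a(k)\ge22$, $3\delta\le p$ and $h=p-\delta$.

As in \cite{cd19}, we study the map sending a curve to its nodes. The argument there rests on Brill--Noether results which hold only in the primitive class. We use instead the Hessians at the nodes. If the nodes are not general, we find a divisor along which several Hessians degenerate at once. This forces the curves of the divisor to be non-reduced, and there are too few non-reduced curves for that.

Let $Z=(z_1,\dots,z_\delta)$ be the nodes of a curve of $V_{k,h}$. Trivialize $L$ near these points, and set
$$T_Z=\bigoplus_iT_{z_i}S,\qquad G_Z=\H^0(I_Z(kL)),\qquad M_Z=\H^0(I_Z^2(kL)).$$
As in the proof of lemma~\ref{smoothing}, $\dim G_Z=h+1$. Taking differentials at the $z_i$ defines a linear map $d:G_Z\to T_Z^*$. Let $N_Z\subset T_Z$ be the annihilator of its image.

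\subsection{Two numerical lemmas}

The first lemma uses Bogomolov instability, which was applied to nodal curves by Chiantini and Sernesi \cite{cs}.

\begin{lem}\label{support}
Every non-zero $v=(v_i)\in N_Z$ has at least three non-zero components.
\end{lem}

\pf Suppose not. Replace $z_i$ by the subscheme of length $2$ in the direction $v_i$ whenever $v_i\ne0$. The resulting curvilinear scheme has length at most $\delta+2$, and fails to impose independent conditions on $|kL|$. Let $\xi$ be a minimal subscheme with this property, and $m$ its length.

By minimality $\xi$ has the Cayley--Bacharach property. So there is a locally free extension
$$0\to\O_S\to\mathcal E\to I_\xi(kL)\to0$$
\cite[Thm.~5.1.1]{hl}. Since $p>15$, we have $c_1(\mathcal E)^2=2p-2>4(p/3+2)\ge4c_2(\mathcal E)$. By Bogomolov's inequality \cite[Thm.~3.4.1]{hl}, $\mathcal E$ is not slope semistable, and there is an exact sequence
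$$0\to\O_S(bL)\to\mathcal E\to I_{\xi'}(aL)\to0,\qquad a+b=k,\quad b>a,$$
with $\xi'$ finite. In particular $m=c_2(\mathcal E)\ge abL^2$.

As $b>0$, the map $\O_S(bL)\to I_\xi(kL)$ is non-zero. So $\xi$ lies on a curve $D\in|aL|$, and $1\le a<k$. This curve passes through at least $m-2$ nodes of an integral member of $|kL|$. Therefore
$$2abL^2-4\le2(m-2)\le a(a+b)L^2,$$
that is, $a(b-a)(g-1)\le2$. The solutions $(a,b,g)$ are $(1,2,2)$, $(1,3,2)$, $(1,2,3)$ and $(2,3,2)$, for which $p=10$, $17$, $19$ and $26$. The first three are excluded by $p\ge22$. In the last one, $m\ge12$ contradicts $m\le p/3+2$.
\fin

\begin{lem}\label{nonreduced}
Consider the pairs $(Z,C_0)$, where $Z$ is the ordered set of nodes of some curve of $V_{k,h}$, and $C_0\in|kL|$ is non-reduced and singular at all points of $Z$. They form a set of dimension at most $h-2$.
\end{lem}

\pf Write $C_0=2D+B$, with $D\in|aL|$, $a\ge1$, and $B\in|eL|$ reduced or empty. Thus $k=2a+e$. Say that $\delta_1$ points of $Z$ lie on $D$. The other $\delta_2=\delta-\delta_1$ are singular points of $B$. We may fix $a$, $e$ and $\delta_1$.

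The curve $D$ depends on $(g-1)a^2+1$ parameters. The curve $B$ has at most $e$ components, so the sum of their geometric genera is at most $(g-1)e^2+e-\delta_2$. By proposition~\ref{classical}(ii), this bounds the number of parameters for $B$. Given $D$ and $B$, the points $Z$ depend on at most $\delta_1$ parameters.

If the total is at least $h-1=(g-1)k^2-\delta$, then
$$2\delta_1\ge(g-1)(3a^2+4ae)-e-1.$$
On the other hand, intersecting $D$ with an integral curve having nodes at $Z$ gives $2\delta_1\le2(g-1)ak$. We also have $3\delta_1\le p$. These two bounds yield respectively
\begin{align}
(g-1)\,a(2e-a)&\le e+1,\label{one}\\
(g-1)(a^2+4ae-2e^2)&\le3e+5.\label{two}
\end{align}

If $e=0$, then \eqref{two} gives $p=4(g-1)a^2+1\le21$.

If $1\le e\le a$, then \eqref{two} gives $3e^2\le3e+5$, so $e=1$. It then reads $(g-1)(a^2+4a-2)\le8$. So $a=1$, $g\le3$ and $p\le19$.

If $e>a$, then \eqref{one} gives $(g-1)(2e-1)\le e+1$. So $e=2$, $a=1$, $g=2$ and $p=17$.

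Each case contradicts $p\ge22$.
\fin

\subsection{Degeneration of the Hessians}

\begin{prop}\label{dominant}
Let $\widetilde V$ be a connected component of the \'etale cover of $V_{k,h}$ which orders the nodes. Then the map $\rho:\widetilde V\to S^\delta$ given by the nodes is dominant.
\end{prop}

\pf Let $U$ be a smooth, locally closed, dense subset of the image of $\rho$, over which $\rho$ is a submersion. Let $r$ be its codimension in $S^\delta$, and suppose that $r\ge1$. For $Z\in U$, the fibre $\rho^{-1}(Z)$ is a non-empty open subset of $\P(M_Z)$. So the $\P(M_Z)$ form a projective bundle $\P(M)\to U$ of total dimension $h$, and
$$\dim\P(M_Z)=h-(2\delta-r)=p-3\delta+r\ge1.$$

For $f\in M_Z$, let $H_f:T_Z\to T_Z^*$ be the direct sum of the Hessians of $f$ at the $z_i$. It is symmetric, and depends linearly on $f$. Differentiating the equations $f(z_i)=0$, $df(z_i)=0$, we see that every tangent vector $(u,\dot f)$ to $\P(M)$ at $(Z,f)$ satisfies
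\begin{equation}\label{tangent}
\dot f\in G_Z,\qquad d\dot f+H_f(u)=0 .
\end{equation}
Here $u\in T_Z$, and $\dot f$ is defined modulo $f$.

If $f\in\rho^{-1}(Z)$, then $H_f$ is invertible and \eqref{tangent} defines the tangent space of $\widetilde V$. Hence $H_f(T_ZU)=d(G_Z)$, and in particular $\dim N_Z=r$. By linearity, $H_f(T_ZU)\subset d(G_Z)$ for \emph{every} $f\in M_Z$. So each $H_f$ induces a pairing
$$N_Z\times(T_Z/T_ZU)\longrightarrow\C$$
between two spaces of dimension $r$. Its determinant is a non-zero form of degree $r\ge1$ in $f$, and vanishes on a non-empty hypersurface of $\P(M_Z)$. Letting $Z$ vary, we obtain an irreducible subvariety $W\subset\P(M)$ of dimension $h-1$, at each point $(Z,f)$ of which there is a non-zero $v\in N_Z$ with $H_f(v)=0$.

At such a point, every component $v_i$ lies in the kernel of the Hessian of $f$ at $z_i$. By \eqref{tangent} and symmetry, all tangent vectors to $W$ satisfy
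$$d\dot f_{z_i}(v_i)=0\qquad\text{for each }i.$$
By lemma~\ref{support} there are indices $i\ne j$ with $v_i\ne0$ and $v_j\ne0$. The two corresponding linear forms on $G_Z$ are independent, since a relation between them would be a non-zero element of $N_Z$ with at most two non-zero components. Both vanish on $f$. So the differential of $W\to|kL|$ has rank at most $(h+1)-2-1=h-2$.

The general fibre of $W\to|kL|$ therefore has positive dimension. This means that for general $(Z,f)\in W$ the curve $f=0$ has infinitely many singular points, so it is non-reduced. As $\dim W=h-1$, this contradicts lemma~\ref{nonreduced}.
\fin

\noindent\textbf{Proof of theorem~\ref{B} and corollary~\ref{twothirds}.}
Let $Z\in S^\delta$ be general. By proposition~\ref{dominant}, every component of $V_{k,h}$ contains a curve whose nodes are $Z$. These curves form an open subset of the projective space $\P(M_Z)$, so $V_{k,h}$ is connected. Being smooth, it has at most one irreducible component.

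It is non-empty by \cite[\S3.3]{cd19} if $k=1$. If $k\ge2$, example~\ref{unions} applies: since $2\le k\le\sqrt{p-1}$, we have
$$kg+1=\frac{p-1}{k}+k+1\le\frac{p+5}{2}\le\frac{2p}{3}\le h .$$

The corollary follows, because $p_a(k)\ge26$ for $k\ge5$ and the very general $K3$ surface of genus $g$ has Picard group $\Z\cdot L$.
\fin

\section{Reducible Severi varieties on double planes}\label{double}

\noindent\textbf{Proof of theorem~\ref{C}.}
A general $K3$ surface of genus $2$ is a double cover $\pi:S\to\P^2$ branched along a smooth sextic, with $L=\pi^*\O(1)$. Let $\iota$ be the covering involution. Write $h=3k-1-m$, with $0\le m\le k$.

Choose lines $\ell_1,\dots,\ell_k$, of which $m$ are general tangents to the sextic and the others are general. The curve $C_0=\pi^*(\ell_1+\dots+\ell_k)$ is nodal and has $k$ components. It has one node over each of the $m$ points of tangency, and two nodes, exchanged by $\iota$, over each point $\ell_i\cap\ell_j$.

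Let $\Gamma$ consist of $2k-2$ nodes of the second kind, and satisfy the hypothesis of lemma~\ref{smoothing}. The set $Z$ of the remaining nodes has $(k-1)(k-2)+m$ elements, and $p_a(k)=k^2+1$. The lemma thus gives a smooth germ of dimension $h$, whose general member belongs to $V_{k,h}$. We make two choices of $\Gamma$.

First, take both nodes over $\ell_i\cap\ell_{i+1}$, for $1\le i<k$. Consider the plane curves near $\sum\ell_i$ which keep the other $\binom{k-1}{2}$ nodes and the $m$ tangencies. They depend on at least
$$\frac{k(k+3)}{2}-\binom{k-1}{2}-m=h$$
parameters. Their pull-backs lie in the germ, hence fill it. So $V_{k,h}$ has a component consisting of $\iota$-invariant curves.

Second, take one node over $\ell_i\cap\ell_{i+1}$ for each $i\in\Z/k\Z$, together with the conjugates of $k-2$ of these. This is possible because $k\ge3$. Now $Z$ is not $\iota$-invariant. The singular set of the general member of the germ is close to $Z$, so this member is not $\iota$-invariant.

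The $\iota$-invariant curves therefore form a proper closed subset of $\V_{k,h}$ which has the same dimension as $\V_{k,h}$.
\fin

\begin{rem}
{\upshape The invariant curves above are double covers of rational curves, so they fall under case (ii) of theorem~\ref{A}. For $k=3$ and $h=7$ or $8$, one has $3\delta\le p_a(3)=10$. Some lower bound on $p_a(k)$ is therefore necessary in theorem~\ref{B}. Since $h$ is linear in $k$, these examples do not contradict conjecture~\ref{severi}.}
\end{rem}

\end{document}
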